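\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
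\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\et}{\mathrm{et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Completeness of the reciprocity laws in $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Musicantov and Yom Din attached a map of spectra $K(F)\to\Sigma^nK(k)$ to each full flag in an $n$-dimensional variety with function field $F$, and showed that certain sums of these maps vanish. We determine all the vanishing sums: an integral combination of flag symbols is null if and only if it is zero on the Milnor group $K^M_n(F)$. For $F$ separable over $k$ we also show that there are no further symbols: every map which is natural in a category of coefficients is an integral combination of symbols of flags in birational models. The reciprocity laws generate all the relations, and they extend to a resolution of the group of symbols. The classification holds over Artinian bases and in every characteristic. Resolution of singularities is not assumed.
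\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $X$ be a smooth complete curve over an algebraically closed field. A point $p\in X$ gives rise to a valuation, a tame symbol, a residue and a Contou-Carr\`ere symbol, and each of these adds up to zero as $p$ runs over $X$. This suggests two questions.
\begin{enumerate}[(i)]
\item (``Generators'') Is every invariant of this kind assembled from the points of $X$?
\item (``Relations'') Is the sum over all points the only identity among them?
\end{enumerate}

Musicantov and Yom Din \cite{MY} gave a setting in which these questions can be asked in any dimension. Let $X$ be an $n$-dimensional variety over a field $k$, with function field $F$. To a full flag $\cF$ of irreducible closed subsets of $X$ they attach a map of spectra
$$\mu_\cF:K(F)\to\Sigma^nK(k).$$
Their main result \cite[Theorem 2.1]{MY} says that the $\mu_\cF$ add up to zero when one member of the flag varies and the others are kept fixed. If the varying member is the point, the curve of the flag is assumed proper. The classical laws follow on passing to homotopy groups.

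In this text we strengthen that theorem so that it answers (i) and (ii). For (i) one has to say what a symbol is. The construction of $\mu_\cF$ allows coefficients in any $k$-linear stable category $\cC$, so we call a map $K(F\otimes\cC)\to\Sigma^nK(\cC)$ which is natural in $\cC$ a \textit{natural symbol}. Our main result, theorem \ref{Main}, gives the following.

\begin{theorem*}
Let $X$ be an $n$-dimensional variety over an arbitrary field $k$, with function field $F$.
\begin{enumerate}[(a)]
\item Let $c$ be any integer-valued function on the full flags of $X$. The map of spectra $\sum_\cF c(\cF)\mu_\cF$ is zero if and only if the induced homomorphism $K_n^M(F)\to K_0(k)=\Z$ is zero.
\item Suppose that $F$ is separable over $k$, as is automatic for perfect $k$. Then every natural symbol is a (possibly infinite) integral combination of symbols of flags in varieties birational to $X$. It is determined by the induced homomorphism $K_n^M(F)\to\Z$.
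\item Under the same assumption, the reciprocity laws generate all relations among these combinations, and they extend to a resolution of the group of natural symbols.
\end{enumerate}
\end{theorem*}

The precise meaning of (c) is the exactness of the complex (\ref{Complex}) below. We also allow $k$ to be replaced by a local Artinian ring, and the group of natural symbols turns out to be unchanged by such a deformation.

It is remarked in \cite{MY} that the map of spectra might carry more information than its ``shadows'' on $K$-groups. By (a) and (b), a single integer-valued shadow already decides every linear identity between symbols. Thus any such identity between iterated valuations implies the corresponding one for Parshin symbols, residues and Contou-Carr\`ere symbols.

\begin{remark*}
Some naturality is needed in (b), even for $F=k$. The involution of $K(k)$ given by dualizing vector spaces is the identity on $K_0(k)$ and is inversion on $K_1(k)$.
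\end{remark*}

Two cases are left open. We do not know whether (b) holds for inseparable $F$. Also, our schemes are of finite type over the base, whereas \cite{MY} allows some other Noetherian schemes.

\subsection{Relation to $K$-homology and to weights}

Reciprocity for higher Contou-Carr\`ere symbols was proved by Osipov and Zhu \cite{OZ} on surfaces, and by Braunling, Groechenig and Wolfson \cite{BGW} in all dimensions, also at the level of spectra. Uniqueness statements for the local symbol on iterated Laurent series are in \cite{GO} and \cite{Le}. These works do not classify the symbols of a function field or their relations.

Natural symbols are classes in the $K$-homology of $F$. Efimov \cite[Theorem 10.12]{Ef} identified the $K$-homology of a smooth scheme having a smooth compactification with its $K$-theory with compact support. He announced the statement for all smooth schemes, with a sketch of proof \cite[Theorem 10.13]{Ef}. Our claim \ref{Duality} is a form of his result. We include a direct proof because no smooth compactification is available to us.

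Our contribution is the computation of the lowest homotopy group of this spectrum by generators and relations. Theorems of Kerz, Strunk and Tamme \cite{KST} reduce it to cdh cohomology with coefficients in $\Z$. In characteristic zero this is the weight zero cohomology of Gillet and Soul\'e \cite{GS}, and the Lefschetz argument we apply to it is familiar from \cite{KS} and \cite{Pa}. In characteristic $p$ we cannot afford to invert $p$. We therefore replace smooth models by the finite quotients of regular varieties provided by de Jong \cite{dJ1,dJ2}. We show that these are acyclic by adapting the proof of Floyd's theorem in Smith theory \cite[Chapter III]{Br}. Here we rely on the work of Bachmann, Elmanto and Morrow \cite{BEM}.

\subsection{Organization}

Section \ref{Sec:Statements} states the abstract theorem and spells out some concrete cases. In section \ref{Sec:Construction} we construct the sums of symbols and express natural symbols through $K$-theory with compact support. In section \ref{Sec:Calc} we calculate the resulting group and prove the theorem. Appendix \ref{App:A} contains a Yoneda lemma for $K$-theory, and appendix \ref{App:B} contains the lemmas on cdh cohomology.

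\subsection{Notations}

\begin{itemize}
\item $\Lambda$ is a local Artinian ring with residue field $k$, and $B=\Spec\Lambda$. For a $B$-scheme or a $\Lambda$-algebra, the subscript $0$ denotes reduction to $k$.

\item A variety is an integral separated $k$-scheme of finite type. A \textit{model} of a finitely generated field $L/k$ is a proper variety with function field $L$.

\item $|X|_d$ is the set of points of $X$ whose closure has dimension $d$, and $\gamma$ is the generic point. A full flag is a chain of specializations $\cF:\gamma=x_0>\dots>x_n$, where $n=\dim X$. The set of full flags is $fl(X)$.

\item $K$ is non-connective $K$-theory \cite{TT}, $K'$ is the $K$-theory of coherent sheaves \cite{Qu}, and $K^M$ is Milnor $K$-theory. Boundary maps in different theories agree only up to signs depending on the degree. These signs play no role and are suppressed.

\item $\Cat$ is the $\infty$-category of small idempotent-complete stable $\Lambda$-linear categories, with tensor product $\otimes$ and internal Hom $\Fun$. For functors $S,T$ from $\Cat$ to spectra, $\Nat(S,T)$ is the spectrum of natural transformations (formed in a larger universe), and $[S,T]$ is its $\pi_0$. For a $B$-scheme or a $\Lambda$-algebra $U$ we put $K_U(\cC)=K(\Perf(U)\otimes\cC)$.

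\item $R(X)=R\Gamma_{\cdh}(X,\Z)$, and $R(X,Z)=\fib(R(X)\to R(Z))$ for $Z$ closed in $X$. We regard these as spectra, and write $H^j(X)$ and $H^j(X,Z)$ for their $\pi_{-j}$. We call $X$ \textit{acyclic} if $H^j(X)=0$ for $j>0$, that is, if $R(X)=\Z^{\pi_0(X)}$.
\end{itemize}

\section{Statements}\label{Sec:Statements}

\subsection{The abstract completeness theorem}

For a scheme $X$ of finite type over $k$, recall the differential of the Gersten complex \cite{Ro}:
$$\partial=(\partial^x_y):\bigoplus_{x\in|X|_d}K^M_d(k(x))\to\bigoplus_{y\in|X|_{d-1}}K^M_{d-1}(k(y)).$$
The component $\partial^x_y$ is the sum, over the points above $y$ in the normalization of $\overline{x}$, of the tame symbol followed by the norm. For a full flag $\cF$ in a variety with function field $L$, put
$$\deg_\cF=[k(x_n):k]\cdot\partial^{x_{n-1}}_{x_n}\circ\dots\circ\partial^{x_0}_{x_1}:K_n^M(L)\to\Z.$$

\begin{definition}\label{DefD}
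Let $L/k$ be finitely generated, of transcendence degree $n$. The set of \textbf{degree symbols} $\cD(L)\subset\Hom(K_n^M(L),\Z)$ is defined by induction. For $n=0$ it consists of the multiples of $[L:k]$. For $n>0$ it consists of the sums
$$\sum_{x\in|X|_{n-1}}s_x\circ\partial^\gamma_x,$$
where $X$ is a normal model of $L$ and the $s_x\in\cD(k(x))$ are arbitrary.
\end{definition}

Let us unwind this. A \textit{place} of $L$ is a sequence $v=(v_1,\dots,v_n)$, where $v_1$ is the valuation of a prime divisor on a normal model of $L$, $v_2$ is such a valuation of the residue field of $v_1$, and so on. If $k(v)$ is the last residue field, put $\deg_v=[k(v):k]\,\partial_{v_n}\circ\dots\circ\partial_{v_1}$. A degree symbol is then a sum $\sum_vc(v)\deg_v$ with $c(v)\in\Z$. Here $v$ runs over the places obtained by choosing a normal model of $L$, then a normal model of each of its prime divisors, and so on. Each $\deg_v$ is of the form $\deg_\cF$: take the flag of centers in the spectrum of a large enough finitely generated subalgebra of the composite valuation ring of $v$.

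Now let $F$ be the local ring at the generic point of an irreducible smooth $B$-scheme of dimension $n$. Its reduction $F_0$ is a separable extension of $k$. Every finitely generated separable extension arises in this way, from an $F$ which is unique up to isomorphism.

\begin{definition}
A \textbf{natural symbol} on $F$ is an element of $[K_F,\Sigma^nK]$. Its \textbf{shadow} is the homomorphism $K_n^M(F_0)\to K_n(F_0)\to K_0(k)=\Z$ obtained by taking $\cC=\Perf(k)$.
\end{definition}

Finally, let $X$ be an irreducible, separated, flat $B$-scheme of finite type and dimension $n$, and let $c:fl(X)\to\Z$ be any function. In subsection \ref{SubSec:Mu} we recall the maps $\mu_\cF$ and define
$$\mu_c=\sum_{\cF\in fl(X)}c(\cF)\mu_\cF:K(\cO_{X,\gamma})\to\Sigma^nK(B).$$
Infinite sums are meant as in \cite[Appendix A]{MY}: after composing with any map from a compact spectrum, almost all terms vanish and the equality holds.

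\begin{theorem}\label{Main}
Let $k$ be any field.
\begin{enumerate}
\item (``No other symbols'') For $F$ as above, the shadow is an isomorphism
$$[K_F,\Sigma^nK]\xrightarrow{\ \sim\ }\cD(F_0).$$
Moreover, $[K_F,\Sigma^mK]=0$ for $m>n$.

\item (``No other relations'') Let $X$ be a model of a finitely generated field $L/k$ of transcendence degree $n$. Composition with $\partial$ defines a complex of abelian groups
\begin{equation}\label{Complex}
0\to\Z\to\prod_{x\in|X|_0}\cD(k(x))\to\dots\to\prod_{x\in|X|_{n-1}}\cD(k(x))\to\cD(L)\to0,
\end{equation}
in which $1\in\Z$ maps to $([k(x):k])_x$. It is exact at the first two terms, and for $j>0$ its cohomology at the term indexed by $|X|_j$ is $H^j_{\cdh}(X,\Z)$. It is exact if $X$ is regular. Every model is dominated by a normal projective model for which it is exact.

\item (``Sharp reciprocity'') Let $X$ be an irreducible, separated, flat $B$-scheme of finite type. Assume that $X$ is generically smooth over $B$, or that $\Lambda=k$ and $X$ is a variety. Then for every $c:fl(X)\to\Z$,
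$$\sum_\cF c(\cF)\mu_\cF=0\quad\Longleftrightarrow\quad\sum_\cF c(\cF)\deg_\cF=0 .$$
\end{enumerate}
\end{theorem}

For these schemes, the reciprocity law of \cite{MY} is the case of (3) in which $c$ is the indicator function of the flags refining a partial flag. The right side then holds because $\partial\circ\partial=0$, or because a principal divisor on a proper curve has degree zero.

To read (2) as a statement about relations, take $X$ normal with (\ref{Complex}) exact, and let $n\geq2$. Every symbol is a sum $\sum_xs_x\partial^\gamma_x$ over the divisors of this one model. Such a sum vanishes exactly when it is obtained by adding up, over the points $y$ of codimension two, laws of the form
$$\sum_{y<x<\gamma}s_y\,\partial^x_y\,\partial^\gamma_x=0 .$$
These are the laws in which the divisor of the flag varies. All other relations take place inside the groups $\cD(k(x))$, to which (2) applies again. The induction ends with the law on a proper curve.

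\begin{corollary}\label{Sums}
For each place $v$ of $F_0$ there is a unique natural symbol $\mu_v$ on $F$ with shadow $\deg_v$. If a natural symbol has shadow $\sum_vc(v)\deg_v$, written as after definition \ref{DefD}, then for every $\cC$ it is the sum $\sum_vc(v)\mu_v$. The same holds with the flags of a fixed model of $F_0$ instead of places.
\end{corollary}

\subsection{Concrete cases}

\subsubsection{The case $\dim(X)=1$}

Let $X$ be a regular proper curve with function field $F_0$. The complex (\ref{Complex}) gives the following.

\begin{corollary}
Every natural symbol on $F$ is $\sum_pc(p)\mu_p$ for a function $c:|X|_0\to\Z$. It is zero if and only if $c$ is constant.
\end{corollary}

\subsubsection{The case $\dim(X)=2$}

Let $X$ be a regular proper surface with function field $F_0$. A curve $C\subset X$ together with a closed point $b$ of its normalization is a place of $F_0$. Write $p(b)$ for the image of $b$ in $X$. Applying (\ref{Complex}) to $X$ and to the normalizations of its curves, we get:

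\begin{corollary}
Every natural symbol on $F$ is $\sum c(C,b)\mu_{(C,b)}$ for an integer-valued function $c$. It is zero if and only if $c(C,b)=a(C)+a'(p(b))$ for some integer-valued functions $a$ and $a'$.
\end{corollary}

The two summands are Parshin's laws along a curve and around a point.

\subsubsection{Varieties which do not lift}

The construction of $\mu_\cF$ needs a scheme over $B$ which contains the flag. Corollary \ref{Sums} removes this need.

\begin{corollary}
Let $X$ be any model of $F_0$ over $k$. Each full flag $\cF$ of $X$ has a unique natural symbol on $F$ with shadow $\deg_\cF$. The resulting maps $K(F)\to\Sigma^nK(\Lambda)$ satisfy the reciprocity law for every partial flag of $X$.
\end{corollary}

For instance, one may take for $\Lambda$ the Witt vectors of length two of a perfect field, and for $X$ a smooth projective variety with no flat lifting to $\Lambda$.

\begin{remark}
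By Efimov's rigidity theorem \cite{Ef}, the category of localizing motives over $\Lambda$ is self-dual. Hence $\Nat(K_F,K)$ is the spectrum of maps from the motive of $F$ to the unit. So part (1) also computes a group of morphisms of motives, and every identity between natural symbols holds for every finitary localizing invariant. We do not use this.
\end{remark}

\section{Construction of $\mu_c$ and reduction to compact supports}\label{Sec:Construction}

\subsection{Construction of $\mu_c$}\label{SubSec:Mu}

We add coefficients to the construction of \cite{MY}. Let $X$ be irreducible, separated, flat and of finite type over $B$, and put $F=\cO_{X,\gamma}$. For $x\in X$ let $\cA_x$ be the category of perfect complexes on $\Spec\cO_{X,x}$ supported at $x$, and let $K_x=K(\cA_x\otimes-)$. Up to idempotent completion, the graded pieces of the filtration of $\Perf(X)$ by codimension of support are direct sums of the $\cA_x$. Tensor product with $\cC$ preserves exact sequences of categories. So the boundary maps give natural transformations
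$$K_x\to\bigvee_y\Sigma K_y,$$
where $y$ runs over the immediate specializations of $x$. Composing $n$ of them, we obtain
$$K_F\to\bigvee_{\cF\in fl(X)}\Sigma^nK_{x_n}.$$
For a closed point $x$, an object of $\cA_x$ has cohomology of finite length, and by flatness it has finite Tor-dimension over $\Lambda$. Push-forward thus defines $I:K_x\to K$. We let $\mu_c:K_F\to\Sigma^nK$ be the composition of the map above with the map which is $c(\cF)\cdot I$ on the summand $\cF$.

If $c$ is the indicator function of $\cF$ and $\cC=\Perf(\Lambda)$, this is $\mu_\cF$. In general $\mu_c=\sum c(\cF)\mu_\cF$, because a map from a compact spectrum to a wedge meets only finitely many summands.

Suppose that $F_0$ is a field, and take $\cC=\Perf(k)$. The inclusion of perfect complexes on $X_0$ into coherent ones respects the filtrations and the push-forward, and it is an equivalence at $\gamma$. Hence $\mu_c$ can be computed using Quillen's boundary maps $K(k(x))\to\bigvee_y\Sigma K(k(y))$ and the transfers $K(k(x_n))\to K(k)$. The map $K^M_*\to K_*$ commutes with boundary maps and transfers \cite[\S5]{Ro}. Therefore
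\begin{equation}\label{ShadowMu}
\text{the shadow of $\mu_c$ is }\ \sum_\cF c(\cF)\deg_\cF .
\end{equation}

\subsection{Compact supports at a point}

Let $E$ be a contravariant functor from proper $B$-schemes to spectra, with $E(\emptyset)=0$. For a proper $B$-scheme $X$ and a subset $T\subset X$ closed under specialization, put
$$\hat E(T)=\lim_ZE(Z),$$
the homotopy limit over all closed subschemes $Z\subset X$ with support in $T$. We call $E$ a \textit{theory} if, for all $X$, $T$ and $T'$,
\begin{equation}\label{MV}
\hat E(T\cup T')\xrightarrow{\ \sim\ }\hat E(T)\times_{\hat E(T\cap T')}\hat E(T').
\end{equation}
For $x\in X$ we put
$$E^c(x)=\fib\big(\hat E(\overline x)\to\hat E(\overline x\setminus\{x\})\big).$$

\begin{claim}
The following are theories: $K$, $R$, \'etale cohomology with finite constant coefficients, and $K^\vee(Z):=\Map(K'(Z_0),K(k))$.
\end{claim}

\begin{proof}
Passing to limits, it is enough to check (\ref{MV}) when $T$ and $T'$ are closed and cover $X$. For $R$ and for \'etale cohomology this is descent for closed covers. For $K^\vee$ it follows from Quillen's localization and d\'evissage theorems.

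For $K$ we use \cite[Theorem A]{KST}: an abstract blow-up square of Noetherian schemes gives a cartesian square of $K$-theory pro-spectra, once the center and its preimage are replaced by their systems of infinitesimal neighborhoods. If $Z$ is a large enough subscheme with support $T$, then $Z\to X$ is an isomorphism outside $T'$. Apply the theorem to this map, and take the limit over the neighborhoods and over $Z$.
\end{proof}

Let $X_{\leq d}$ be the union of the $|X|_j$ with $j\leq d$.

\begin{claim}\label{Tower}
Let $E$ be a theory.
\begin{enumerate}[(i)]
\item The fiber of $\hat E(X_{\leq d})\to\hat E(X_{\leq d-1})$ is $\prod_{x\in|X|_d}E^c(x)$.
\item Let $a\in\Z$. If $\hat E(T)$ is $(a-\dim T)$-connective for every closed $T\subset X$, then $E^c(x)$ is $(a-d)$-connective for every $x\in|X|_d$.
\end{enumerate}
\end{claim}

\begin{proof}
The spectrum $\hat E(X_{\leq d})$ is the limit of the $\hat E(X_{\leq d-1}\cup S)$ over finite subsets $S\subset|X|_d$. By (\ref{MV}), the fiber of $\hat E(X_{\leq d-1}\cup S)\to\hat E(X_{\leq d-1})$ is $\prod_{x\in S}E^c(x)$. This proves (i).

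For (ii), use induction on $d$. By the same argument, $\hat E(\overline x\setminus\{x\})$ is a finite extension of products of spectra $E^c(y)$ with $\dim\overline y<d$. So it is $(a-d+1)$-connective, and the assertion follows.
\end{proof}

In particular, for every theory the boundary maps of the tower $\hat E(X_{\leq d})$ give differentials
\begin{equation}\label{Diff}
\delta:\prod_{y\in|X|_{d-1}}\pi_{1-d}E^c(y)\to\prod_{x\in|X|_d}\pi_{-d}E^c(x),
\end{equation}
which are natural in $E$. For $E=K^\vee$ the tower is dual to Quillen's filtration by dimension of support. Thus $\pi_{-d}(K^\vee)^c(x)=[K(k(x)),\Sigma^dK(k)]$, and $\delta$ is composition with Quillen's boundary map. The pairing
\begin{equation}\label{Pairing}
\Perf(Z)\times D^b_{\mathrm{coh}}(Z_0)\to\Perf(k),\qquad(P,M)\mapsto R\Gamma(Z_0,P|_{Z_0}\otimes M)
\end{equation}
gives, by the projection formula, a map of theories $K\to K^\vee$.

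\subsection{Natural symbols and compact supports}\label{SubSec:Duality}

Let $F$ be as in theorem \ref{Main}(1). The separable extension $F_0$ is the function field of an integral hypersurface in $\PP^{n+1}_k$. Lifting its equation, we get a flat projective $B$-scheme $X$. By formal smoothness the identity of $F_0$ lifts to a map $F\to\cO_{X,\gamma}$, and by flatness this is an isomorphism. We fix this $X$, which may be singular.

\begin{claim}\label{Duality}
There is an equivalence $\Nat(K_F,K)\simeq K^c(\gamma)$. Under it, evaluation at $\Perf(k)$ becomes the map $K^c(\gamma)\to(K^\vee)^c(\gamma)$.
\end{claim}

\begin{proof}
Let $p:Z\to B$ be proper and let $\cC\in\Cat$. The derived category $\QCoh(Z)$ is self-dual. This identifies $\Fun(\Perf(Z),\cC)$ with the full subcategory
$$\cP(Z)\subset\QCoh(Z)\otimes\Ind\cC$$
of those $M$ for which $p_*(P\otimes M)\in\cC$ for all $P\in\Perf(Z)$. The identification is natural in $\cC$, and natural in $Z$ with respect to push-forward. Since $X$ is proper and flat, $\cP(X)$ contains the category $\Perf(X)\otimes\cC$ of compact objects.

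Let $s$ be a section of some $\cO_X(e)$, $e>0$, whose non-vanishing locus $j:U\to X$ is non-empty and smooth over $B$. Its zero scheme $D$ is a Cartier divisor, flat over $B$. We show that
\begin{equation}\label{Exact}
\colim_m\cP(mD)\to\cP(X)\xrightarrow{\ j^*\ }\Perf(U)\otimes\cC
\end{equation}
is an exact sequence of categories, up to idempotent completion.

\textit{(a) There is an $N$ such that, for each $M\in\cP(X)$, the map $s^N:M(-ND)\to M$ factors through a compact object.}
Truncating a locally free resolution of the diagonal in $X\times_BX$ gives a triangle
$$Q\to\cO_\Delta\xrightarrow{\ \beta\ }\mathcal{M}[r],$$
with $Q$ perfect, $\mathcal M$ a coherent sheaf and $r>3n$. On $X\times_BU$ the sheaf $\cO_\Delta$ has Tor-dimension at most $n$, because $U$ is smooth. This scheme has dimension $2n$, so $\beta$ vanishes on it. The functor $\mathrm{Ext}^r(\cO_\Delta,-)$ commutes with filtered colimits of quasi-coherent sheaves, so $\beta$ is killed by a power $s^N$. Hence $s^N:\cO_\Delta(-ND)\to\cO_\Delta$ factors through $Q$.

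Apply the corresponding integral transforms to $M$. The transform with a perfect kernel $P\boxtimes P'$ sends $M$ to the compact object $P'\boxtimes p_*(P\otimes M)$. Such kernels generate $\Perf(X\times_BX)$, so the transform with kernel $Q$ also sends $M$ to a compact object.

\textit{(b) The quotient.}
By (a), $j^*M$ is a retract of a compact object, so the second functor in (\ref{Exact}) is defined. Its image contains generators of the target. Also by (a), the functor $\colim_m\Map(M(-mD),-)$ commutes with filtered colimits. Applying it to $j_*j^*M'=\colim_lM'(lD)$ gives
\begin{equation}\label{HomFormula}
\Map(j^*M,j^*M')=\colim_m\Map(M(-mD),M').
\end{equation}
Let $\cT\subset\cP(X)$ be the kernel of $j^*$. The cones of the maps $M(-mD)\to M$ lie in $\cT$, and (\ref{HomFormula}) vanishes for $M'\in\cT$. So the right side of (\ref{HomFormula}) is the mapping spectrum in $\cP(X)/\cT$, and this quotient embeds fully faithfully in $\Perf(U)\otimes\cC$.

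\textit{(c) The kernel.}
Write $\cO_m=\cO_{mD}$. If $M\in\cT$, then (\ref{HomFormula}) with $M'=M$ shows that some $s^m$ kills $M$. So $M$ is a retract of $\cO_m\otimes M$. The latter lies in $\cP(mD)$, because $\Perf(mD)$ is generated by restrictions of perfect complexes on $X$.

It remains to see that the first functor in (\ref{Exact}) is fully faithful. Let $M,M'\in\cP(mD)$ and $l\geq m$. The fiber of the multiplication $\cO_l\otimes^{L}_{\cO_X}\cO_l\to\cO_l$ is the bimodule $\cN_l[1]$, where $\cN_l=\cO_X(-lD)/\cO_X(-2lD)$. This gives a fiber sequence
$$\Map_{\cO_l}(M,M')\to\Map_{\cO_X}(M,M')\to\Map_{\cO_l}(\cN_l[1]\otimes_{\cO_l}M,M').$$
The transition map $\cN_{2l}\to\cN_l$ is a map of bimodules concentrated in degree zero, and it is zero as a map of sheaves. Hence it is null, and the third term vanishes in the colimit over $l$.

\textit{(d) Conclusion.}
Apply $K$ to (\ref{Exact}), and then $\Nat(-,K)$. By lemma \ref{Yoneda},
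\begin{equation}\label{OpenDuality}
\Nat(K_U,K)\simeq\fib\big(K(X)\to\lim_mK(mD)\big).
\end{equation}
The divisors $D$ are cofinal among the closed subschemes of $X$ not containing $\gamma$, and $K_F=\colim K_U$. Taking the limit over $D$ gives the first assertion.

For $\cC=\Perf(k)$ and $Z=X$ or $Z=mD$, we have $D^b_{\mathrm{coh}}(Z_0)\subset\cP(Z)$, and the evaluation pairing restricts to (\ref{Pairing}). Quillen's localization sequence for $U_0\subset X_0$ maps to (\ref{Exact}), by the identity on the third term. This gives the second assertion.
\end{proof}

\section{Calculation of the symbols and proof of the theorem}\label{Sec:Calc}

\subsection{A Lefschetz theorem}\label{SubSec:Lefschetz}

Let $X$ be a proper variety of dimension $n$, and let $Z\subsetneq X$ be closed. Take a Galois alteration $Y\to X$, with group $G$ and divisors $D_a$, as in fact \ref{deJong}. It factors as
$$Y\xrightarrow{\ \pi\ }X'\xrightarrow{\ f\ }X,$$
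where $X'$ has the same underlying space as $Y/G$ and the structure sheaf $\cO_{Y/G}\cap k(X)$. In characteristic zero $X'=Y/G$. In positive characteristic $X'$ is the normalization, in $k(X)$, of the image of $Y/G$ under a high power of the relative Frobenius. So $X'$ is a normal projective model of $k(X)$, and $\pi$ is a $G$-quotient in the sense of appendix \ref{App:B}.

Put $Z'_a=\pi(D_a)$, $Z'=\bigcup_aZ'_a$ and $Z'_I=\bigcap_{a\in I}Z'_a$, with $Z'_\emptyset=X'$. Then $Z'\supset f^{-1}(Z)$. We call $(X',Z')$ a \textit{good pair} over $(X,Z)$. Each $Z'_I$ is a $G$-quotient of the regular scheme $D_I$, so it is acyclic by fact \ref{BEMFact} and lemma \ref{Floyd}. In particular, $X'$ is acyclic. By descent for closed covers, $R(X',Z')$ is computed by the complex
\begin{equation}\label{Nerve}
C^j=\bigoplus_{|I|=j}\Z^{\pi_0(D_I)/G},\qquad0\leq j\leq n.
\end{equation}

\begin{claim}\label{Lefschetz}
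There is a closed subset $Z^+\subsetneq X$ containing $Z$ such that the map $H^j(X,Z^+)\to H^j(X,Z)$ is zero for $j<n$ and kills all torsion elements for $j=n$.
\end{claim}

\begin{proof}
The case $n=0$ is clear, so let $n>0$. By lemma \ref{Excision} and continuity we may replace $k$ by its perfect closure, and $X$ by its reduced base change. Enlarging $Z$, we may assume that $X\setminus Z$ is smooth. Choose a good pair over $(X,Z)$.

\textit{(a) Choice of a hyperplane.}
Embed $X'$ in a projective space, and let $P$ be the dual projective space. For each $I$, including $I=\emptyset$, consider
$$W_I=\{(y,t)\in D_I\times P:\ \pi(y)\text{ lies on the hyperplane }t\}.$$
It is a projective bundle over $D_I$, hence regular. Its base change to a henselization of $P$ is regular too, hence acyclic. By lemma \ref{BaseChange}, the fibers $(W_I)_t$ are acyclic for all $t$ in a dense open subset $P'\subset P$. Shrink $P'$ so that its hyperplanes contain the image of no geometric component of any $D_I$.

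If $k$ is infinite, take a rational point $t\in P'$. If $k$ is finite, take a closed point $t\in P'$ of large prime degree. In both cases, with $k'=k(t)$, the connected components of all the $D_I$ stay connected over $k'$. By (\ref{Nerve}),
\begin{equation}\label{SameNerve}
R(X',Z')\simeq R(X'_{k'},Z'_{k'}).
\end{equation}
Let $H\subset X'_{k'}$ be the hyperplane section given by $t$.

\textit{(b) The cohomology of $(X'_{k'},Z'_{k'}\cup H)$.}
The scheme $H\cap(Z'_I)_{k'}$ is a $G$-quotient of $(W_I)_t$, so it is acyclic by lemma \ref{Floyd}. Hence $R(H,H\cap Z'_{k'})$ is computed by the complex
$$C_H^j=\bigoplus_{|I|=j}\Z^{\pi_0((W_I)_t)/G}.$$
Now $(W_I)_t$ is an ample divisor in $(D_I)_{k'}$. An ample divisor on a connected normal projective scheme is non-empty in dimension $\geq1$ and connected in dimension $\geq2$. So $\pi_0((W_I)_t)\to\pi_0(D_I)$ is bijective for $|I|\leq n-2$ and surjective for $|I|=n-1$. For $|I|=n$ the scheme $(W_I)_t$ is empty.

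Therefore $C\to C_H$ is bijective in degrees $\leq n-2$, it is injective with free cokernel in degree $n-1$, and $C^n_H=0$. Its fiber is $R(X'_{k'},Z'_{k'}\cup H)$. So this complex has cohomology only in degree $n$, and that cohomology is free.

\textit{(c) Return to $X$.}
Let $Z^+$ be the union of the images of $Z'$ and $H$ in $X$. By (\ref{SameNerve}), the composition
$$H^j(X,Z^+)\to H^j(X,Z)\to H^j(X',f^{-1}Z)$$
factors through $H^j(X'_{k'},Z'_{k'}\cup H)$. The second arrow is injective by lemma \ref{Retract}, and the claim follows from (b).
\end{proof}

By nil-invariance and descent for blow-ups, $R^c(x)$ depends only on the extension $L=k(x)$ of $k$. If $L$ has transcendence degree $n$, we put
$$H(L)=\pi_{-n}R^c(x).$$

\begin{corollary}\label{Concentration}
\leavevmode
\begin{enumerate}[(i)]
\item $H(L)$ is the only homotopy group of $R^c(x)$. For any model $X$ of $L$ we have $H(L)=\lim_ZH^n(X,Z)$, where $Z$ runs over the proper closed subsets.
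\item The complex with terms $\prod_{x\in|X|_j}H(k(x))$ and differential (\ref{Diff}) has cohomology $H^j(X)$.
\item Every model is dominated by an acyclic normal projective model. If $X$ is acyclic and $n>0$, then $\delta:\prod_{x\in|X|_{n-1}}H(k(x))\to H(L)$ is onto.
\end{enumerate}
\end{corollary}

\begin{proof}
The groups $H^j(X,Z)$ vanish outside $0\leq j\leq n$, and by claim \ref{Lefschetz} they form pro-zero systems for $j<n$. Hence $R^c(x)=R\lim_ZH^n(X,Z)[-n]$. On the other hand, $R^c(x)$ is $(-n)$-connective by claim \ref{Tower}(ii) with $a=0$. This gives (i). Part (ii) follows, since the spectral sequence of the tower in claim \ref{Tower}(i) has a single row. Part (iii) follows from (ii) and the construction of good pairs.
\end{proof}

\subsection{The lowest $K$-group}

For a Noetherian scheme $Z$ of dimension $d$ we use two more results of \cite{KST}.
\begin{itemize}
\item The maps $K_i(Z)\to K_i(\mathbb A^r_Z)$ are isomorphisms for $i\leq-d$ and all $r$ (Theorem B).
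\item Homotopy $K$-theory has a descent spectral sequence with terms $H^p_{\cdh}(Z,a_{\cdh}K_q)$, where $a_{\cdh}K_q=0$ for $q<0$ and $a_{\cdh}K_0=\Z$ (proof of Corollary D).
\end{itemize}
The second result gives a natural rank map $K\to KH\to R$.

\begin{claim}\label{Lowest}
Let $X$ be a proper $B$-scheme, and let $E=\fib(K\to R)$. Then $\hat E(T)$ is $(1-\dim T)$-connective for every closed $T\subset X$. For $x\in|X|_d$, the spectrum $K^c(x)$ is $(-d)$-connective and $\pi_{-d}K^c(x)\cong H(k(x))$.
\end{claim}

\begin{proof}
Let $\dim Z=d$. The cofiber of $K(Z)\to KH(Z)$ is the realization of the simplicial spectrum $K(Z\times\Delta^\bullet)/K(Z)$. This is zero in simplicial degree $0$ and is $(1-d)$-connective in every degree. So the cofiber is $(2-d)$-connective and the fiber is $(1-d)$-connective. The fiber of $KH(Z)\to R(Z)$ is also $(1-d)$-connective, since the cdh cohomological dimension of $Z$ is at most $d$. Thus $E(Z)$ is $(1-d)$-connective.

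Let $Z\subset Z'$ be a nilpotent thickening. The fiber of $E(Z')\to E(Z)$ equals that of $K(Z')\to K(Z)$. It is $1$-connective on affine open subsets, hence $(1-d)$-connective by Zariski descent. So $\pi_{1-d}E(Z')\to\pi_{1-d}E(Z)$ is onto. The Milnor sequence for the infinitesimal neighborhoods of $T$ now gives the first assertion.

By claim \ref{Tower}(ii), $E^c(x)$ is $(1-d)$-connective. The second assertion follows from corollary \ref{Concentration}(i) and the fiber sequence $E^c(x)\to K^c(x)\to R^c(x)$.
\end{proof}

\subsection{The shadow}

Let $L/k$ be any finitely generated field, of transcendence degree $n$. Write $L=k(x)$ for a point $x$ of a proper $B$-scheme. Claim \ref{Lowest} and the map $K\to K^\vee$ give
$$\rho:H(L)\cong\pi_{-n}K^c(x)\to[K(L),\Sigma^nK(k)].$$
Let $\sh(\sigma):K_n^M(L)\to\Z$ be the homomorphism induced by $\rho(\sigma)$. These maps have the following properties.

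\begin{enumerate}[(P1)]
\item They depend only on $L/k$. Indeed, $K\to R$ and $K\to K^\vee$ commute with restriction to the reduced closure of $x$ and with pull-back to a dominating model.
\item The map $\rho$ carries $\delta$ to composition with Quillen's boundary map, by the naturality of (\ref{Diff}). Hence $\sh$ carries $\delta$ to composition with $\partial$. For $n=0$ we have $H(L)=\Z$, the map $\rho(1)$ is the transfer, and $\sh(1)=[L:k]$.
\item For a finite extension $L_1/L$, pull-back $H(L)\to H(L_1)$ corresponds to composition with the transfer $K(L_1)\to K(L)$. Restricting the ground field along a finite extension $k_1/k$ multiplies $\sh$ by $[k_1:k]$. For a geometrically integral model, $\sh$ commutes with algebraic extension of the ground field. These are the projection formula, transitivity of push-forward, and flat base change for the pairing (\ref{Pairing}).
\end{enumerate}

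\begin{claim}\label{Shadow}
The map $\sh$ is an isomorphism from $H(L)$ onto $\cD(L)$.
\end{claim}

\begin{proof}
The image is $\cD(L)$ by induction on $n$, using (P2) and corollary \ref{Concentration}(iii). To prove injectivity, fix a model $X$ and a prime $\ell$ invertible in $k$. Write $\sigma_Z\in H^n(X,Z)$ for the components of $\sigma\in H(L)$.

\textit{(a) If $k$ is algebraically closed and $\sh(\sigma)=0$, then every $\sigma_Z$ has zero image in $H^n_{\et}(X,Z;\Z/m)$, for all powers $m$ of $\ell$.}
By Poincar\'e duality and the norm residue isomorphism $K_n^M(L)/m\cong H^n(L,\mu_m^{\otimes n})$ \cite{Vo},
$$\lim_ZH^n_{\et}(X,Z;\Z/m)=\Hom\big(H^n(L,\mu_m^{\otimes n}),\Z/m\big)=\Hom\big(K_n^M(L),\Z/m\big).$$
\'Etale cohomology with coefficients in $\Z/m$ satisfies cdh descent, so it receives a map from $R$. We obtain a map $\epsilon:H(L)\to\Hom(K_n^M(L),\Z/m)$. The \'etale differential (\ref{Diff}) is dual to the residue map of Bloch and Ogus \cite{BO}, and the latter corresponds to the tame symbol. So on a normal model $\epsilon$ carries the last differential $\delta$ to composition with $\partial$, as $\sh$ does. The two maps agree modulo $m$ for $n=0$. By corollary \ref{Concentration}(iii) and induction, $\epsilon\equiv\sh$ modulo $m$ for all $n$. This proves (a).

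\textit{(b) For any $k$, if $\sh(\sigma)=0$, then every $\sigma_Z$ has zero image in $H^n_{\et}(X_{\bar k},Z_{\bar k};\Z_\ell)$.}
We may enlarge $Z$ until the irreducible components of $(X\setminus Z)_{\bar k}$ are disjoint. It is then enough to treat one reduced component of $X_{\bar k}$. Let $\bar L$ be its function field, and let $\bar\sigma\in H(\bar L)$ be the pull-back of $\sigma$. Given $\alpha\in K_n^M(\bar L)$, choose a finite extension $k_1/k$ over which both the component and $\alpha$ are defined. Say $\alpha$ comes from $\alpha_1\in K_n^M(L_1)$. By (P3),
$$[k_1:k]\cdot\sh(\bar\sigma)(\alpha)=\sh(\sigma)(N_{L_1/L}\,\alpha_1)=0 .$$
So $\sh(\bar\sigma)=0$, and (a) applies.

\textit{(c) If $\sh(\sigma)=0$, then every $\sigma_Z$ is torsion.}
Statement (b) holds on every model of $L$. Its conclusion is unaffected by a purely inseparable extension of $k$, so we may now assume that $k$ is perfect. We may also assume that $X\setminus Z$ is smooth. Let $(X',Z')$ be a good pair over $(X,Z)$. By lemma \ref{Retract}, it is enough to show that the component of $\sigma$ in $H^n(X',Z')=H^n(C)$ is torsion.

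Let $\bar C^j=\bigoplus_{|I|=j}\Z^{\pi_0((D_I)_{\bar k})}$. The complex $C$ of (\ref{Nerve}) is the complex of invariants of a finite group acting on $\bar C$. So $H^n(C)\otimes\Q_\ell$ injects into $H^n(\bar C)\otimes\Q_\ell$. The latter is the term $E_2^{n,0}$ of the spectral sequence
$$E_1^{j,q}=\bigoplus_{|I|=j}H^q_{\et}((D_I)_{\bar k},\Q_\ell)\ \Rightarrow\ H^{j+q}_{\et}\Big(Y_{\bar k},\bigcup_a(D_a)_{\bar k};\Q_\ell\Big).$$
The $D_I$ are smooth and projective, so this spectral sequence degenerates at $E_2$ for reasons of weight \cite{De}. Hence $H^n(C)\otimes\Q_\ell$ injects into the abutment. By (b) for the model $X'$, the image of $\sigma$ there is zero.

\textit{(d)} Given $Z$, take $Z^+$ as in claim \ref{Lefschetz}. The element $\sigma_{Z^+}$ is torsion by (c), so its image $\sigma_Z$ is zero. By corollary \ref{Concentration}(i), $\sigma=0$.
\end{proof}

\subsection{Proof of the completeness theorem}

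Let us prove part (1) of theorem \ref{Main}. By claim \ref{Duality}, $[K_F,\Sigma^mK]=\pi_{-m}K^c(\gamma)$. By claim \ref{Lowest}, this is zero for $m>n$ and is $H(F_0)$ for $m=n$. By the second assertion of claim \ref{Duality}, the shadow of a natural symbol corresponds to $\sh$. Claim \ref{Shadow} finishes the proof.

For part (2), claim \ref{Shadow} and (P2) identify (\ref{Complex}) with the complex of corollary \ref{Concentration}(ii), augmented by $\Z=H^0(X)$. So (\ref{Complex}) is a complex of groups with the stated cohomology, and it is exact precisely when $X$ is acyclic. Regular models are acyclic by fact \ref{BEMFact}, and the last assertion is corollary \ref{Concentration}(iii).

Now consider part (3), and put $F=\cO_{X,\gamma}$. Suppose that $\mu_c:K(F)\to\Sigma^nK(B)$ is zero. The map $F^\times\to F_0^\times$ is onto, so the image of $K_n^M(F_0)$ in $K_n(F_0)$ lifts to $K_n(F)$. Naturality with respect to $\Perf(\Lambda)\to\Perf(k)$, together with (\ref{ShadowMu}), gives $\sum c(\cF)\deg_\cF=0$.

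Conversely, suppose that $\sum c(\cF)\deg_\cF=0$. If $X$ is generically smooth, then $\mu_c$ is a natural symbol with zero shadow, so it vanishes by part (1). Let $X$ be an arbitrary variety over $\Lambda=k$. Compactifying $X$ and extending $c$ by zero changes neither side, so assume that $X$ is proper. For each initial segment of a full flag, define an element $\sigma_{x_0,\dots,x_d}\in H(k(x_d))$ by descending induction:
$$\sigma_{x_0,\dots,x_n}=c(x_0,\dots,x_n),\qquad\sigma_{x_0,\dots,x_d}=\delta\big((\sigma_{x_0,\dots,x_d,y})_y\big).$$
Here $\delta$ is the last differential for the variety $\overline{x_d}$. By (P2) and the description of $\mu_c$ at the end of subsection \ref{SubSec:Mu}, we have $\rho(\sigma_{x_0})=\mu_c$. By assumption $\sh(\sigma_{x_0})=0$. Claim \ref{Shadow} gives $\sigma_{x_0}=0$, and so $\mu_c=0$. \qed

\begin{proof}[Proof of corollary \ref{Sums}]
Only the convergence of the sums needs an argument. Give $H(L)=\lim_ZH^n(X,Z)$ the topology of a limit of discrete groups. It does not depend on the model $X$.

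The map $\delta:\prod_{x\in|X|_{n-1}}H(k(x))\to H(L)$ is continuous for the product topology. Indeed, given $Z$, choose a closed $W\subset Z$ of dimension $\leq n-2$ such that $Z\setminus W$ is a disjoint union of irreducible sets of dimension $n-1$. Then the component of $\delta$ in $H^n(X,Z)$ factors through the finite product
$$H^{n-1}(Z,W)=\prod_{x\in|Z|_{n-1}}H^{n-1}(\overline x,\overline x\cap W).$$
By induction, the sums in the corollary converge in $H(F_0)$ to the elements with the prescribed shadows.

Now take $X$ as in subsection \ref{SubSec:Duality}. A map from a compact spectrum to $K_F(\cC)$ factors through some $K_U(\cC)$, with $U=X\setminus D$. By (\ref{OpenDuality}) and the first assertion of claim \ref{Lowest}, $[K_U,\Sigma^nK]=H^n(X,D)$. In this discrete group a convergent sum is a finite one.
\end{proof}

\appendix

\section{Natural transformations into $K$-theory}\label{App:A}

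The following two lemmas are variations on the corepresentability theorems of \cite{BGT}.

Let $\Gamma\in\Cat$ be the category of $\aleph_1$-compact complexes of $\Lambda$-modules, and let $\Theta$ be the idempotent completion of $\Gamma/\Perf(\Lambda)$. Call a functor $T$ from $\Cat$ to spectra \textit{admissible} if $T(\Gamma\otimes\cC)=0$ for all $\cC$. Countable direct sums give an Eilenberg swindle on $\Gamma$. Hence $K(\Fun(\cA,-))$ is admissible for every $\cA\in\Cat$, and so are its truncations.

\begin{lemma}\label{Bounded}
Let $T$ be admissible, and suppose that $\pi_iT(\cC)=0$ for all $i\geq0$ and all $\cC$. Then $\Nat(T,K)=0$.
\end{lemma}

\begin{proof}
The exact sequence $\cC\to\Gamma\otimes\cC\to\Theta\otimes\cC$ gives a map $S\to\Omega S(\Theta\otimes-)$, natural in the admissible functor $S$. Iterating, we get a natural map
$$S\to S^\infty:=\colim_j\Omega^jS(\Theta^{\otimes j}\otimes-).$$
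It is an equivalence for $S=K$, by localization. So the equivalence $\Nat(T,K)\to\Nat(T,K^\infty)$ factors through $\Nat(T^\infty,K^\infty)$. The bound on homotopy groups gives $T^\infty=0$.
\end{proof}

\begin{lemma}\label{Yoneda}
For every $\cA\in\Cat$, the evaluation pairing $\cA\otimes\Fun(\cA,\cC)\to\cC$ induces an equivalence
$$K(\cA)\xrightarrow{\ \sim\ }\Nat\big(K(\Fun(\cA,-)),K\big).$$
\end{lemma}

\begin{proof}
Evaluation on the identity functor of $\cA$ is a left inverse, and we show that it is an equivalence. By lemma \ref{Bounded} we may replace $K(\Fun(\cA,-))$ by its connective cover. This is
$$\colim_j\Sigma^{-j}\Sigma^\infty\big|\iota S_\bullet^{(j)}\Fun(\cA,-)\big|,$$
where $\iota$ is the core and $S^{(j)}_\bullet$ is the iterated Waldhausen construction. By the Yoneda lemma, $\Nat(-,K)$ sends the term $j=0$ to $K(\cA)$. It remains to see that it inverts the transition maps.

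Let $\cS^r$ be the dual in $\Cat$ of $S_r\Perf(\Lambda)$, so that $S_r\Fun(\cA,\cC)=\Fun(\cA\otimes\cS^r,\cC)$. The first transition map becomes the suspension of
\begin{equation}\label{Tot}
\mathrm{Tot}\,K(\cA\otimes\cS^\bullet)\to\mathrm{Tot}_1\,K(\cA\otimes\cS^\bullet)=\Omega K(\cA).
\end{equation}
By additivity, $K_*(\cA\otimes\cS^\bullet)=\Hom(K_0(S_\bullet\Perf(\Lambda)),K_*(\cA))$. The simplicial group $K_0(S_\bullet\Perf(\Lambda))$ is the bar construction of $\Z$, whose normalized complex is $\Z$ in degree one. Hence (\ref{Tot}) is an equivalence. The later transition maps are, up to suspension, totalizations of the maps (\ref{Tot}) for the categories $\cA\otimes\cS^{r_1}\otimes\dots\otimes\cS^{r_j}$.
\end{proof}

\section{Lemmas on cdh cohomology}\label{App:B}

We first state the results quoted from the literature.

\begin{fact}[\cite{GK,EHIK}]\label{CdhFact}
The functor $R$ is insensitive to nilpotents, and satisfies Nisnevich descent and descent for abstract blow-up squares. It is \textit{continuous}: it sends filtered limits of quasi-compact quasi-separated schemes, with affine transition maps, to colimits. A Noetherian scheme of dimension $d$ has cdh cohomological dimension at most $d$, and the henselian valuation rings over it form a conservative family of points of its cdh site.
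\end{fact}

\begin{fact}[{\cite[\S\S1.1--1.2]{BEM}}]\label{BEMFact}
There are oriented motivic ring spectra $H\Z_X\in\mathrm{SH}(X)$, compatible with arbitrary pull-back, such that $\Map(1_X,H\Z_X)\simeq R(X)$ naturally in $X$. On smooth varieties they represent Bloch's higher Chow groups.

In particular, smooth varieties are acyclic. By Popescu's theorem, continuity and Zariski descent, so is every regular Noetherian scheme of finite dimension over a field.
\end{fact}

\begin{fact}[{\cite[Theorem 7.3]{dJ1}, \cite[Theorem 5.13]{dJ2}}]\label{deJong}
Let $X$ be a proper variety over a field $k$, and let $Z\subsetneq X$ be closed. There are a regular projective variety $Y$, a finite group $G$ acting on $Y$, and a $G$-invariant surjection $Y\to X$, such that $k(Y)^G$ is finite and purely inseparable over $k(X)$, and the preimage of $Z$ lies in a $G$-strict normal crossings divisor.

Grouping the components of this divisor into orbits, we write it as $\bigcup_aD_a$. Then each $D_a$ is $G$-stable, and each $D_I=\bigcap_{a\in I}D_a$ is empty or regular of pure codimension $|I|$. We put $D_\emptyset=Y$.
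\end{fact}

\begin{lemma}\label{Stalk}
A finite scheme $W$ over a henselian valuation ring $V$ is acyclic, and $\pi_0(W)$ is the set of points of its closed fiber.
\end{lemma}

\begin{proof}
The second assertion holds because $V$ is henselian. By continuity we may assume that $V$ has finite rank. Then $W$ has finitely many points, and we use induction on their number. We may assume that $W$ is local and reduced. If $W$ is reducible, write it as a union of two smaller closed subsets. These and their intersection are local, so descent gives $R(W)=\Z$.

Suppose that $W=\Spec A$ is integral, and replace $V$ by its image in $A$. The normalization $\tilde A$ of $A$ is a henselian valuation ring. Every ring between $V$ and $\tilde A$ has spectrum homeomorphic to $\Spec V$. Let $A'\subset\tilde A$ be a finite $A$-subalgebra. Then $\Spec A'\to W$ is an isomorphism over the generic point. The complements of the two generic points are both local or both empty, and have fewer points than $W$. Descent gives $R(W)\simeq R(\Spec A')$. In the limit, $R(W)\simeq R(\Spec\tilde A)=\Z$.
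\end{proof}

From now on all schemes are Noetherian of finite dimension. By lemma \ref{Stalk}, a finite map $\pi:Y\to X$ has no higher direct images of constant sheaves. The stalk of $\pi_*\Z$ at a henselian valuation ring $V$ is the group of functions on the fiber of $\pi$ over the closed point of $V$.

\begin{lemma}\label{Excision}
Let $f:X'\to X$ be proper, and a universal homeomorphism over the complement of a closed subset $Z$. Then $R(X,Z)\simeq R(X',f^{-1}Z)$.
\end{lemma}

\begin{proof}
The first map in the Stein factorization of $f$ is an isomorphism over $X\setminus Z$. So we may assume that $f$ is finite, and compare stalks at a henselian valuation ring $V$. If the closed point of $V$ maps into $Z$, both stalks are zero. Otherwise both are $\Z$.
\end{proof}

Let a finite group $G$ act on $Y$. We call a finite, surjective, $G$-invariant map $\pi:Y\to X$ a \textit{$G$-quotient} if $G$ is transitive on its geometric fibers. This notion is stable under base change.

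\begin{lemma}\label{Floyd}
If $\pi:Y\to X$ is a $G$-quotient and $Y$ is acyclic, then $X$ is acyclic.
\end{lemma}

\begin{proof}
Passing to a connected component of $Y$ and its stabilizer, we may assume that $X$ and $Y$ are connected. It is enough to show, for $A=\Q$ and $A=\mathbb F_\ell$ with $\ell$ any prime, that $R\Gamma_{\cdh}(Y,A)=A$ implies $R\Gamma_{\cdh}(X,A)=A$.

Let $\cA=\pi_*A$. This is a sheaf of rings with $R\Gamma(X,\cA)=A$, and its stalks are rings of functions on transitive $G$-sets. For a subgroup $G'$, the sheaf $\cA^{G'}$ is the direct image of $A$ from $Y/G'$. If the index of $G'$ is invertible in $A$, the transfer splits the inclusion $A=\cA^G\to\cA^{G'}$. This settles the case $A=\Q$. It reduces the case $A=\mathbb F_\ell$ to $\ell$-groups, and a composition series reduces it further to $|G|=\ell$.

Let $g$ generate $G$, let $\cJ\subset\cA$ be the ideal generated by $(g-1)\cA$, and put $\cB=\cA/\cJ$. At each point, either $\cA$ has stalk $A$ and $\cJ$ has stalk $0$, or both have the same stalk, which is a free $A[G]$-module. Hence $\cJ^G$ equals the derived invariants of $\cJ$, and the sequence
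$$0\to\cJ^G\to A\to\cB\to0$$
is exact. So the equivariant cohomology $H^j_G(X,\cJ)=H^j(X,\cJ^G)$ vanishes for $j>\dim X$. Since $G$ acts trivially on $\cB$, for large $j$ we get
$$A\cong H^j(G,A)=H_G^j(X,\cA)=H^j_G(X,\cB)\cong\bigoplus_iH^i(X,\cB).$$
Thus $\cB\neq0$, and its total cohomology is spanned by the section $1$. It follows that $R\Gamma(X,\cJ)=0$. Taking derived invariants, $R\Gamma(X,\cJ^G)=0$. Therefore $R\Gamma(X,A)=R\Gamma(X,\cB)=A$.
\end{proof}

\begin{lemma}\label{BaseChange}
Let $P$ be a variety and let $W\to P$ be proper. For all $t$ in a dense open subset of $P$, the map
$$R(W\times_P\Spec\cO^h_{P,t})\to R(W_t)$$
is an equivalence.
\end{lemma}

\begin{proof}
We use induction on the dimension $e$ of the generic fiber, and shrink $P$ freely. The case of an empty generic fiber is clear. By descent for closed covers we may assume that $W$ is integral and dominates $P$.

Apply fact \ref{deJong} to the reduced generic fiber over the perfect closure of $k(P)$. The resulting variety is smooth, and all the data are defined over a finite extension of $k(P)$. Spreading out, we obtain a finite map $P_1\to P$ with $P_1$ regular, a smooth projective $P_1$-scheme $\cY$ with an action of $G$, and a proper map $\cY/G\to W$. This map is a universal homeomorphism outside closed subsets whose generic fibers have dimension less than $e$. By lemma \ref{Excision} and induction, we may assume that $W=\cY/G$.

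The schemes $\cY\times_P\Spec\cO^h_{P,t}$ and $(\cY_t)_{\mathrm{red}}$ are regular, hence acyclic. By lemma \ref{Floyd}, both $W\times_P\Spec\cO^h_{P,t}$ and $W_t$ are acyclic. They have the same connected components, because the first is proper over a henselian local ring and the second is its closed fiber.
\end{proof}

\begin{lemma}\label{Retract}
Let $k$ be perfect, and let $f:X'\to X$ be a birational map of proper varieties, everywhere defined, with $X'$ projective. Let $Z\subsetneq X$ be closed, with $U=X\setminus Z$ smooth. Then $H^*(X,Z)\to H^*(X',f^{-1}Z)$ is injective.
\end{lemma}

\begin{proof}
Let $g:V=f^{-1}(U)\to U$ be the restriction of $f$, and let $j:U\to X$ be the inclusion. By fact \ref{BEMFact} and localization in $\mathrm{SH}$, our map is obtained by applying $\Map(1_X,j_!(-))$ to the unit
$$u:H\Z_U\to g_*H\Z_V=g_*1_V\otimes H\Z_U.$$
We show that $u$ has a left inverse.

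Module maps in the opposite direction are the same as maps $1_V\to g^!H\Z_U$. Choose a closed embedding $V\subset\PP^N_U$, necessarily of codimension $N$. By purity for the smooth map $\PP^N_U\to U$ and by Bloch's localization theorem \cite{Bl}, the group of such maps is
$$H^{2N}_V(\PP^N_U,\Z(N))=CH_{\dim V}(V)=\Z .$$
Restriction to a dense open subset $U'\subset U$ is bijective on this group. Take $U'$ over which $g$ is an isomorphism. We obtain a module map $w$ which is inverse to $u$ over $U'$. Then $w\circ u$ is an element of $H^0(U)=\Z$ which restricts to $1$ on $U'$, so it is the identity.
\end{proof}

\end{document}
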